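\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\grad}{\mathrm{grad}\,}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\prf}{\textit{Proof.} }
\newcommand{\QED}{\hfill Q.E.D.\bigskip}

\title{Optimal decay of the equivariant spectral function of a Toeplitz operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The level-$k$ spectral function of an invariant Toeplitz operator on a polarized
K\"ahler manifold is known to be negligible where the symbol exceeds the energy
by $k^{-\xi}$, $\xi<1/2$. We find the exact threshold for this at regular points
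of the symbol, and we prove a Gaussian law with relative error up to that threshold.
We then determine the rate of decay in the forbidden region. For the quantization
of a $\mathcal{C}^r$ function, $0<r<\infty$, the spectral function at distance $\ell$
from the allowed region is at most $\exp\big(-(2\sqrt r\,\ell-o(1))\sqrt{k\log k}\big)$,
and the constant $2\sqrt r$ is attained by a generic function. For smooth functions
the exponent is a divergent multiple of $\sqrt{k\log k}$, and the divergence may be
arbitrarily slow.
\end{abstract}

\section{Introduction}

Let $(M,\omega)$ be a compact connected K\"ahler manifold of complex dimension $\dd$,
and let $A$ be a holomorphic line bundle on $M$ with a smooth Hermitian metric of
curvature $-2i\,\omega$. Distances, norms and gradients refer to the metric
$\omega(\cdot,J\cdot)$, and $dV_M=\omega^{\wedge\dd}/\dd!$. Let $\pi:X\to M$ be the
unit circle bundle of $A^\vee$. We identify the $k$-th isotype $H(X)_k$ of its Hardy
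space unitarily with $H^0(M,A^{\otimes k})$, and write $\Pi$ and $\Pi_k$ for the
Szeg\"o projector and its $k$-th component. Thus
$\Pi_k(x,x)=(k/\pi)^{\dd}\big(1+O(1/k)\big)$.

We are concerned with self-adjoint operators $T=\Pi\circ P\circ\Pi$, where $P$ is an
$S^1$-invariant classical pseudodifferential operator of order one \cite{bg}.
Evaluating the principal symbol of $P$ on the connection form gives the
\textit{reduced symbol} $\varsigma_T\in\mathcal{C}^\infty(M)$.

\begin{defn}
Let $T_k$ be the restriction of $T$ to $H(X)_k$, and let $(e_{kj})$ be an orthonormal
basis with $T_ke_{kj}=\lambda_{kj}e_{kj}$. The level-$k$ spectral function and its
rescaled diagonal restriction are
$$
\mathcal{T}_k(\lambda,x',x'')=\sum_{\lambda_{kj}\le\lambda}e_{kj}(x')\,\overline{e_{kj}(x'')},
\qquad
\fT_k\big(\lambda,\pi(x)\big)=\mathcal{T}_k(\lambda k,x,x).
$$
When $T_k=k\,\Pi_k f\,\Pi_k$ for a real continuous function $f$ on $M$, we write $\fT_k^f$.
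\end{defn}

Paoletti \cite{p} proved the following. If $e_k>c\,k^{-\xi}$ with $0\le\xi<1/2$, then
$\mathcal{T}_k(\lambda k,x',x'')$ is $O(k^{-\infty})$ for
$\lambda\le\varsigma_T(m)-e_k$, and is $\Pi_k(x',x'')+O(k^{-\infty})$ for
$\lambda\ge\varsigma_T(m)+e_k$. Here $\pi(x')$ and $\pi(x'')$ are within
$O(k^{\varpi-1/2})$ of $m$, where $\varpi\le1/6$ and $\varpi<1/2-\xi$.

Later work went in two directions. At distance $O(k^{-1/2})$ from a regular level,
Zelditch and Zhou \cite{zz} showed that $(\pi/k)^{\dd}\,\fT_k$ has an error function
profile, with an additive error $O(k^{-1/2})$. See \cite{rs} for the earlier case of
circle actions, and \cite{zz2} for critical levels. Further away, Kordyukov \cite{k}
and Deleporte \cite{d} proved that eigensections of $\Pi_kf\Pi_k$ decay like
$\exp(-c\sqrt k\,\ell)$ at distance $\ell$ from the allowed region. Deleporte needs
only a Lipschitz $f$, and he also obtains finer localization near the minimum of $f$.
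For real analytic data the decay is $e^{-ck}$ \cite{d2}. To our knowledge, the exponent
$\sqrt k$ has remained the best one for general smooth data.

This leaves two questions: how fast may $e_k$ shrink, and what is the true rate of
decay? Our first result answers the former. Let $\mathcal{N}$ be the standard normal
distribution function.

\begin{thm}
\label{thm:band}
Let $T$ be a first order $S^1$-invariant self-adjoint Toeplitz operator, and set $f=\varsigma_T$.
\begin{enumerate}
\item There are $C,c>0$ such that, uniformly in $m\in M$ and $\delta>0$,
$$
\fT_k\big(f(m)-\delta,m\big)\le C\,k^{\dd}
\exp\left(-\frac{c\,k\,\delta^2}{\|d_mf\|^2+\delta}\right)+O(k^{-\infty}).
$$
\item Let $Z\subseteq M$ be a compact set of regular points of $f$, and let $K,\epsilon>0$.
Uniformly in $m\in Z$ and $0\le\tau\le K\sqrt{\log k}$,
$$
\fT_k\left(f(m)-\frac{\tau\,\|d_mf\|}{2\sqrt k},\,m\right)
=\left(\frac k\pi\right)^{\dd}\mathcal{N}(-\tau)\,\Big(1+O\big(k^{\epsilon-1/2}\big)\Big).
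$$
\end{enumerate}
\end{thm}

Since the error in 2 is relative, the formula gives the leading term even when this
is an arbitrarily large negative power of $k$. It is convenient to introduce the length
$$
\rho(m,\delta)=\frac{\delta}{\|d_mf\|+\sqrt\delta}.
$$

\begin{cor}
\label{cor:band}
For $T$ as above there is $c_1>0$ with the following property. Let $m\in M$ and
$e_k>0$, and suppose that $k\,\rho(m,e_k)^2/\log k\to+\infty$. Then, uniformly in
$x',x''\in X$ with $\dist\big(\pi(x'),m\big)\le c_1\,\rho(m,e_k)$,
$$
\mathcal{T}_k(\lambda k,x',x'')=
\begin{cases}
O(k^{-\infty})&\text{for }\lambda\le f(m)-e_k,\\
\Pi_k(x',x'')+O(k^{-\infty})&\text{for }\lambda\ge f(m)+e_k.
\end{cases}
$$
If $d_mf\ne0$, the hypothesis reads $e_k\sqrt{k/\log k}\to+\infty$, and it is also necessary.
\end{cor}

This contains the theorem of \cite{p}. The condition $\varpi\le1/6$ has disappeared,
and $x''$ is arbitrary. At a critical point, $k\,e_k/\log k\to+\infty$ is enough.

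For general $T$ one cannot go beyond $O(k^{-\infty})$. Indeed, suppose
$\min f<\lambda<f(m)$, $\pi(x)=m$, and let $\epsilon_k>0$ be rapidly decreasing.
Conjugate $T_k$ by a rotation of angle $\pm\epsilon_k$ in the plane spanned by a ground
state and $\Pi_k(\cdot,x)$. This changes $T$ by a smoothing operator, and for one of
the two signs it gives $\fT_k(\lambda,m)\ge\epsilon_k^2$ for $k\gg0$. The second
question is therefore one about $\fT_k^f$. For non-integer $r$, let $\mathcal{C}^r$
denote the H\"older class. The distance to the empty set is $+\infty$.

\begin{thm}
\label{thm:upper}
Let $f$ be a real function on $M$.
\begin{enumerate}
\item Suppose $f\in\mathcal{C}^r(M)$ with $0<r<\infty$. Let $0<\sigma<\sqrt r$ and
$0<\kappa<\frac12\min\{1,r-\sigma^2\}$. Then for $k\gg0$, uniformly in
$\lambda\in\mathbb{R}$ and $m\in M$,
$$
\fT_k^f(\lambda,m)\le C\,k^{\dd}
\exp\Big(-2\sigma\sqrt{k\log k}\;\dist\big(m,\{f\le\lambda+k^{-\kappa}\}\big)\Big).
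$$
\item If $f\in\mathcal{C}^\infty(M)$, there are $C,c>0$ such that for every $K\ge1$,
all $k\ge k_K$, all $m\in M$ and all $\delta>0$ we have, with $\rho=\rho(m,\delta)$,
$$
\fT_k^f\big(f(m)-\delta,m\big)\le C\,k^{\dd}
\exp\Big(-c\,\rho\,\min\big\{k\rho,\,K\sqrt{k\log k}\big\}\Big).
$$
\end{enumerate}
\end{thm}

In particular, $\log\fT_k^f(\lambda,m)/\sqrt{k\log k}\to-\infty$ when $f$ is smooth
and $f(m)>\lambda$. The same bounds hold for $|e_{kj}|^2$ if $\lambda_{kj}\le\lambda k$.
They are optimal on every polarized manifold, including the constant in 1. Let
$\mathcal{C}^r_\circ(M)$ be the closure of the real smooth functions in
$\mathcal{C}^r(M)$; for integer $r$ it consists of all real $\mathcal{C}^r$ functions.
A set is \textit{residual} if it contains a dense $G_\delta$.

\begin{thm}
\label{thm:sharp}
\begin{enumerate}
\item Let $0<r<\infty$. For every $f$ in a residual subset of $\mathcal{C}^r_\circ(M)$
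there is a residual set $M_f\subseteq M$ such that
$$
\limsup_{k\to+\infty}\frac{\log\fT_k^f(\lambda,m)}{\sqrt{k\log k}}
=-2\sqrt r\;\dist\big(m,\{f\le\lambda\}\big)
$$
for all $m\in M_f$ and all $\lambda>\min f$ which are not local minimum values of $f$.
\item Let $a_k\to+\infty$. For every $f$ in a residual subset of
$\mathcal{C}^\infty(M,\mathbb{R})$ there is a residual set $M_f\subseteq M$ such that,
for all $m\in M_f$ and $\lambda>\min f$,
$$
\limsup_{k\to+\infty}\frac{\log\fT_k^f(\lambda,m)}{a_k\sqrt{k\log k}}=0.
$$
\end{enumerate}
\end{thm}

Let us add some comments.

First, the generic rate depends on $f$ only through its regularity and the position of
the allowed region. It is given by the Riemannian distance, and not by an Agmon distance
involving $f-\lambda$. Heuristically, an oscillation in a $\mathcal{C}^r$ symbol can
displace a section by $h\approx k^{-1/2}$ with amplitude $k^{-r/2}e^{-kh^2/2}$. The
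least cost per unit length is then $\min_h(r\log k+kh^2)/2h=\sqrt{rk\log k}$.

Secondly, the scale $\sqrt{k\log k}$ was discovered by Christ in a different problem,
the off-diagonal decay of $\Pi_k$ for smooth metrics. He proved both the upper bound
and its optimality \cite{c1}, \cite{c2}. He also gave a bound
$\exp(-\eta\sqrt{Nk\log k})$ for $\mathcal{C}^N$ metrics, with an unspecified $\eta$.
His upper bound, in the form given by Hezari and Xu \cite{hx}, is one of our tools.
The slow decay in Theorem \ref{thm:sharp} comes from the symbol, and it occurs for
analytic metrics too.

Thirdly, Theorem \ref{thm:sharp} shows that the upper bounds cannot be improved on any
open subset of the forbidden region. We do not know whether one may take $M_f=M$. Also,
our results need a smooth K\"ahler metric, whereas \cite{k} covers symplectic manifolds
and \cite{d} covers rough metrics.

The proofs rest on a pointwise formula for Toeplitz operators, Proposition
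\ref{prop:key}, which we evaluate where a weighted norm of the eigensections is maximal.
The use of exponential weights goes back to Agmon and Carleman; in the present setting
it appears in \cite{k} and \cite{d}. The Gaussian law follows the scheme of Cram\'er's
theorem on moderate deviations \cite[Ch.~XVI]{f}, with the gradient flow producing the
exponential tilt.

\section{Preliminaries}

Throughout, $k$ is large and
$$
L=\sqrt{\log k},\qquad \Lambda=\sqrt{k\log k},\qquad \mu_j=\lambda_{kj}/k.
$$
The symbol $L^*$ stands for some fixed power of $L$. We work with tuples
$u\in H(X)_k^{\oplus n}$ of holomorphic sections, on which operators act componentwise.
The pointwise Euclidean norm $|u|$ is a function on $M$, and no constant will depend on $n$.

Near each $m\in M$ choose holomorphic coordinates $z$ centered at $m$, and a holomorphic
frame of $A$ of squared norm $e^{-\phi}$, with $\phi(z)=|z|^2+O(|z|^4)$. This can be
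done with bounds uniform in $m$. We write $z=w/\sqrt k$, and let $U(w)$ be the
holomorphic function representing $u$. Thus $|u|=|U|\,e^{-k\phi/2}$ and $u(m)=U(0)$.

We use two known facts about the Szeg\"o kernel. The first is the near-diagonal
expansion \cite{bs}, \cite{bbs}, \cite{sz}. For any $R$ and $N$, uniformly in $m$ and
$|w|\le RL$, the kernel at $(0,w/\sqrt k)$ is represented in our frame by
\begin{equation}
\label{eqn:near}
\left(\frac k\pi\right)^{\dd}\Big(1+\sum_{j=2}^{2N}k^{-j/2}q_j(w,\overline w)+O(k^{-N})\Big).
\end{equation}
The $q_j$ are polynomials with bounded degrees and coefficients. The term $j=1$ is
absent because $\phi$ has no cubic part. The second fact is \cite[Theorem 1.1]{hx},
which refines \cite{c2}: there are $C,c>0$ and $\vartheta_k\to+\infty$ such that
\begin{equation}
\label{eqn:far}
|\Pi_k(x',x'')|\le C\,k^{\dd}\,e^{-c\,\Delta\min\{\Delta,\,\vartheta_kL\}},
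\qquad\Delta=\sqrt k\,\dist\big(\pi(x'),\pi(x'')\big).
\end{equation}

\begin{defn}
For $\beta\ge1$, set
$$
[u]_{m,\beta}=\sup_{m'\in M}|u(m')|\,e^{-\beta\sqrt k\,\dist(m,m')},\qquad
\{u\}_{m,\beta}=\sup_{\dist(m,m')\le2/(\beta\sqrt k)}|u(m')|.
$$
\end{defn}

Clearly $\{u\}_{m,\beta}\le e^2[u]_{m,\beta}$, and the Cauchy estimates give
\begin{equation}
\label{eqn:cauchy}
|\nabla u(m)|\le C\beta\sqrt k\,\{u\}_{m,\beta}.
\end{equation}
If $\varphi$ is $\beta\sqrt k$-Lipschitz on $M$ and $m_*$ is a maximum point of
$|u|e^\varphi$, then
\begin{equation}
\label{eqn:max}
[u]_{m,\beta}\le e^{\varphi(m_*)-\varphi(m)}\,|u(m_*)|\qquad(m\in M).
\end{equation}
If $\beta$ and $|w|$ are $O(L)$, then $|U(w)|\le2e^{|w|^2/2+\beta|w|}[u]_{m,\beta}$.
Hence, on any ball of radius $O(L)$ about the origin,
\begin{equation}
\label{eqn:absolute}
\int|U|\,e^{-|w|^2}dw\le L^*\,e^{\beta^2/2}\,[u]_{m,\beta}.
\end{equation}

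\begin{lem}
\label{lem:gauss}
Fix $K,N\ge1$ and a sufficiently large $R$. There is a polynomial
$Q=1+\sum_{j=2}^{N'}k^{-j/2}p_j(w,\overline w)$, with $N'$ fixed and $p_j$ of bounded
degrees and coefficients, such that
$$
\Pi_k(bu)(m)=\frac1{\pi^{\dd}}\int_{|w-\zeta|\le RL}b\,Q\,U\,e^{-|w|^2}dw
+O(k^{-N})\,\|b\|_\infty\,[u]_{m,\beta}
$$
for all $b\in L^\infty(M)$, $|\zeta|\le KL$ and $1\le\beta\le KL$.
\end{lem}

\prf Outside the domain of integration we have $\Delta\ge RL/2$. By (\ref{eqn:far}),
this region contributes at most
$$
C\,k^{\dd}\,\|b\|_\infty\,[u]_{m,\beta}\,\sup_{\Delta\ge RL/2}e^{-(cR/2-K)L\Delta},
$$
which is small enough if $R$ is large. Inside, we multiply (\ref{eqn:near}) by the
Taylor expansion of $e^{-k\phi}dV_M$, which is
$k^{-\dd}e^{-|w|^2}\big(1+O(L^*/k)\big)\,dw$. We stop when the relative remainder is
$O(k^{-N-K^2})$, and bound its contribution by (\ref{eqn:absolute}). \QED

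If $G$ is holomorphic near the ball $|v|\le RL$, orthogonality of monomials gives, for
every multi-index $I$,
\begin{equation}
\label{eqn:moment}
\frac1{\pi^{\dd}}\int_{|v|\le RL}G(v)\,\overline v^{I}e^{-|v|^2}dv=c_I\,\partial^IG(0),
\end{equation}
where $0\le c_I\le1$ and $c_I=1+O(k^{-R^2/2})$. Applying this to $v^{I'}G$ and using
the Cauchy estimates, we get for $\beta\ge1$
\begin{equation}
\label{eqn:moment2}
\left|\int_{|v|\le RL}G(v)\,v^{I'}\overline v^{I}e^{-|v|^2}dv\right|
\le C_I\,\beta^{|I|}\sup_{|v|\le1/\beta}|G|.
\end{equation}

\begin{prop}
\label{prop:key}
Fix $K,N\ge1$. For $k\gg0$ the following hold, uniformly in $m$ and $u$.
\begin{enumerate}
\item If $b$ is real and ranges in a bounded subset of $\mathcal{C}^\infty(M)$, and
$1\le\beta\le KL$, then
$$
\Big|\Pi_k(bu)(m)-b(m)u(m)-\frac1{2k}\nabla_{\grad b}\,u(m)\Big|
\le\frac{C\beta^2}k\,\{u\}_{m,\beta}+k^{-N}[u]_{m,\beta},
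$$
with $C$ independent of $K$ and $N$.
\item If $b\in\mathcal{C}^r(M)$, and $\sigma$, $\kappa$ are as in Theorem \ref{thm:upper}, then
$$
\big|\Pi_k(bu)(m)-b(m)u(m)\big|\le k^{-\kappa}\,[u]_{m,\sigma L}.
$$
\item Let $\Xi\in\mathcal{C}^\infty(M)$ be real, set $V=\frac12J\,\grad\Xi$, and suppose
$\|V\|\le K$. Let $m^+$ be the image of $m$ under the flow of $V$ at time $L/\sqrt k$. Then
$$
\big|\Pi_k\big(e^{i\Lambda\Xi}u\big)(m)\big|
=k^{-\|V(m)\|^2/2}\Big(|u(m^+)|+O(k^{-1/3})\,[u]_{m^+,KL}\Big).
$$
\end{enumerate}
\end{prop}

\prf 1. Since $\Pi_ku=u$, we may assume $b(m)=0$. Apply Lemma \ref{lem:gauss} with
$\zeta=0$ and $N+1$ in place of $N$. By (\ref{eqn:absolute}), we may replace
$b(w/\sqrt k)$ by a Taylor polynomial of high fixed degree. By (\ref{eqn:moment}), the
term of order $k^{-1/2}$ in $bQ$ contributes
$$
k^{-1/2}\sum_j\frac{\partial b}{\partial\overline z_j}(0)\,\frac{\partial U}{\partial w_j}(0)
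=\frac1{2k}\nabla_{\grad b}\,u(m),
$$
up to a factor $1+O(k^{-R^2/2})$. The term of order $k^{-1}$ is the quadratic part of $b$.
By (\ref{eqn:moment2}), it contributes at most $C\beta^2k^{-1}\{u\}_{m,\beta}$. The
finitely many other terms contribute $O(L^*k^{-3/2})\{u\}_{m,\beta}$.

2. Again assume $b(m)=0$. On $|w|\le RL$, the function $b$ equals its Taylor polynomial
of degree $<r$ up to $O(L^*k^{-r/2})$. By (\ref{eqn:moment2}), the polynomial contributes
$O(L^*k^{-1/2})[u]_{m,\sigma L}$. By (\ref{eqn:absolute}) with $\beta=\sigma L$, the
remainder contributes $O\big(L^*k^{(\sigma^2-r)/2}\big)[u]_{m,\sigma L}$.

3. Let $\zeta=L\,V(m)\in\mathbb{C}^{\dd}$, so that
$iL\,d_m\Xi(w)=\zeta\cdot\overline w-\overline\zeta\cdot w$, and set $v=w-\zeta$.
On $|v|\le RL$, Taylor's formula gives
$$
e^{i\Lambda\Xi}\,Q=e^{i\Lambda\Xi(m)}\,e^{\zeta\cdot\overline w-\overline\zeta\cdot w}
\big(1+Q'(v,\overline v)\big)+O(k^{-N-K^2}),
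$$
where $Q'$ is a polynomial of bounded degree with coefficients $O(L^*k^{-1/2})$. Moreover,
$$
e^{\zeta\cdot\overline w-\overline\zeta\cdot w-|w|^2}\,U(w)=e^{-|v|^2}G(v),\qquad
G(v)=U(\zeta+v)\,e^{-2\overline\zeta\cdot v-|\zeta|^2}.
$$
The function $G$ is holomorphic. The point $m^+$ corresponds to some
$v^+=O(L^2/\sqrt k)$. Therefore
$$
\sup_{|v|\le1/L}|G|\le C\,e^{-|\zeta|^2/2}[u]_{m^+,KL},\qquad
|G(v^+)|=e^{-|\zeta|^2/2}|u(m^+)|\,\big(1+O(L^*k^{-1/2})\big).
$$
By (\ref{eqn:moment}), (\ref{eqn:moment2}) and the Cauchy estimates, the integral in
Lemma \ref{lem:gauss} equals
$$
e^{i\Lambda\Xi(m)}G(v^+)+O(L^*k^{-1/2})\sup_{|v|\le1/L}|G|+O(k^{-N})[u]_{m,KL}.
$$
Finally, $e^{-|\zeta|^2/2}=k^{-\|V(m)\|^2/2}\ge k^{-K^2/2}$ and
$[u]_{m,KL}\le k^{K^2}[u]_{m^+,KL}$. So it suffices to take $N\ge2K^2+1$. \QED

Now let $T$ be as in Theorem \ref{thm:band}. A Toeplitz operator with vanishing symbol
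has lower order, and one of order zero is bounded \cite{bg}. Subtracting symbols
successively and summing asymptotically, we obtain the standard representation
$$
k^{-1}T_k=\Pi_k\,(f+f_k/k)\,\Pi_k+S_k.
$$
Here $(f_k)$ is a bounded sequence of real functions in $\mathcal{C}^\infty(M)$, and
$\|S_k\|=O(k^{-\infty})$. By part 1 of the Proposition,
\begin{equation}
\label{eqn:T}
\begin{split}
k^{-1}T_ku&=fu+\frac1{2k}\nabla_{\grad f}\,u+\mathcal{R},\\
|\mathcal{R}(m)|&\le\frac{C\beta^2}k\{u\}_{m,\beta}+2k^{-N}[u]_{m,\beta}+|S_ku(m)|.
\end{split}
\end{equation}

We shall mostly apply this to the tuple $E=E_\lambda=(e_{kj})_{\mu_j\le\lambda}$, for
which $|E(m)|^2=\fT_k(\lambda,m)$. Bessel's inequality gives $|E|\le Ck^{\dd/2}$ and
$|S_kE|\le Ck^{\dd/2}\|S_k\|$. Also, since every $\mu_j$ involved is at most $\lambda$,
\begin{equation}
\label{eqn:elliptic}
\big|k^{-1}T_kE(m)-f(m)E(m)\big|\ge\big(f(m)-\lambda\big)\,|E(m)|.
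\end{equation}

\section{Proof of Theorem \ref{thm:band}}

Statement 1 will follow from a more precise estimate.

\begin{prop}
\label{prop:local}
There are $C,c_0>0$ such that for every $K\ge1$, all $k\ge k_K$, all $m\in M$ and all
$\delta>0$ we have, with $\rho=\rho(m,\delta)$,
$$
\fT_k\big(f(m)-\delta,m\big)\le C\,k^{\dd}\,e^{-2c_0\rho\min\{c_0k\rho,\,K\Lambda\}}
+C\,k^{\dd+2}\,\|S_k\|^2.
$$
\end{prop}

\prf Note that $\rho\|d_mf\|+\rho^2\le\delta$. Hence, if $c_0\le1$ is small enough, on
the ball $B$ of center $m$ and radius $c_0\rho$ we have
\begin{equation}
\label{eqn:ball}
|f-f(m)|\le\delta/2,\qquad\|df\|\le\|d_mf\|+C\rho.
\end{equation}
We may assume $c_0\sqrt k\rho\ge1$, since otherwise the claim is trivial. Then
$\delta\ge1/k$. Set
$$
\beta=\min\{c_0\sqrt k\rho,\,KL\},\qquad
\varphi=\beta\sqrt k\,\max\{c_0\rho-\dist(\cdot,m),\,0\}.
$$
Let $E=E_{f(m)-\delta}$, and let $m_*$ maximize $|E|e^\varphi$. If $m_*\notin B$, then
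$|E(m)|\le Ck^{\dd/2}e^{-\varphi(m)}$, as required.

Suppose $m_*\in B$. By (\ref{eqn:max}), $[E]_{m_*,\beta}=|E(m_*)|$. Combining
(\ref{eqn:elliptic}), (\ref{eqn:T}) and (\ref{eqn:cauchy}), we get
\begin{align*}
\frac\delta2\,|E(m_*)|
&\le C\left(\frac\beta{\sqrt k}\big(\|d_mf\|+\rho\big)+\frac{\beta^2}k\right)|E(m_*)|+|S_kE(m_*)|\\
&\le C'c_0\,\delta\,|E(m_*)|+|S_kE(m_*)|,
\end{align*}
with $C'$ independent of $K$ and $c_0$. Choose $c_0\le1/(4C')$. Since
$\varphi(m_*)\le\varphi(m)$, we conclude that
$|E(m)|\le|E(m_*)|\le4k\,|S_kE(m_*)|$. \QED

If the minimum in the Proposition is $K\Lambda$, the exponential is at most $k^{-2K^2}$.
As $K$ is arbitrary and $2\rho^2\ge\delta^2/(\|d_mf\|^2+\delta)$, statement 1 follows.

For statement 2, we first prove a central limit theorem at a fixed point. It is
essentially a uniform version of a result of \cite{zz}, with a logarithmic loss.

\begin{lem}
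\label{lem:clt}
Let $m_0=\pi(x_0)$ range in a compact set of regular points of $f$, and set
$\lambda=f(m_0)$. Let $\nu$ be the probability measure giving mass
$|e_{kj}(x_0)|^2/\Pi_k(x_0,x_0)$ to $2\sqrt k\,(\mu_j-\lambda)/\|d_{m_0}f\|$. Then
$$
\sup_{\theta\in\mathbb{R}}\big|\nu\big((-\infty,\theta]\big)-\mathcal{N}(\theta)\big|=O(L^*k^{-1/2}).
$$
\end{lem}

\prf Set $v_0=\Pi_k(\cdot,x_0)/\Pi_k(x_0,x_0)$ and $v_t=e^{-it(T_k-k\lambda)}v_0$. Then
$|v_t|\le C$, and
$$
v_t(x_0)=\widehat\nu(s)=\int e^{-is\theta}d\nu(\theta),\qquad s=t\sqrt k\,\|d_{m_0}f\|/2.
$$
Let $\Psi_t$ be the flow of $Y=\frac12J\,\grad f$; it preserves $f$. On holomorphic
sections $\frac12\nabla_{\grad f}=-i\nabla_Y$. So (\ref{eqn:T}) with $\beta=2$ gives,
for the covariant derivative along any orbit,
\begin{equation}
\label{eqn:transport}
\frac{D}{dt}\,v_t(\Psi_tm')=-ik\big(f(m')-\lambda\big)\,v_t(\Psi_tm')
+O\big([v_t]_{\Psi_tm',2}\big)+O(k^{-\infty}).
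\end{equation}

Set $\varphi=\min\{\sqrt k\,\dist(\cdot,m_0),\log k\}$ and
$y(t)=\sup_M|v_t\circ\Psi_t|\,e^\varphi$. By (\ref{eqn:far}), $y(0)\le C$. For
$|t|\le t_0$, with $t_0$ small and fixed, $\Psi_{-t}$ is $2$-Lipschitz, so that
$[v_t]_{\Psi_tm',2}\le y(t)\,e^{-\varphi(m')}$. The first term on the right of
(\ref{eqn:transport}) only affects the phase. Gronwall's lemma therefore gives
$y(t)\le C$ for $|t|\le t_0$.

Now take $m'=\Psi_{-t}m_0$. If $t_0$ is small, then $\sqrt k\,\dist(m',m_0)\ge|s|/2$. Hence
\begin{equation}
\label{eqn:decay}
|\widehat\nu(s)|\le C\big(e^{-|s|/2}+k^{-1}\big).
\end{equation}
Furthermore $f(m')=\lambda$. So by (\ref{eqn:transport}), $\widehat\nu(s)$ differs by
$O(|t|)+O(k^{-\infty})$ from the parallel transport of $v_0(m')$ to $m_0$ along the orbit.
If $|s|\ge RL$ with $R$ large, then $|v_0(m')|\le1/k$ by (\ref{eqn:far}). If
$|s|\le RL$, we use the chart at $m_0$, in which $v_0$ is represented by $1+O(L^*/k)$.
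Parallel transport multiplies this by
$$
\exp\Big(-k\int_{m_0}^{m'}\partial\phi\Big)=\exp\big(-s^2/2+O(L^3/\sqrt k)\big),
$$
because $\partial\phi=\overline z\cdot dz+O(|z|^3)$ and the orbit is straight to first order.

We use these estimates for $|s|\le2\log k$, and (\ref{eqn:decay}) for larger $|s|$.
They give $\widehat\nu(s)-e^{-s^2/2}=O(L^*k^{-1/2})$ for all $|s|\le S=c\sqrt k$. By
Esseen's smoothing inequality \cite[XVI.3]{f}, the supremum in the statement is at most
$$
\frac1\pi\int_{-S}^S\frac{|\widehat\nu(s)-e^{-s^2/2}|}{|s|}\,ds+\frac CS.
$$
On $|s|\le1/k$ the integrand is $O(\sqrt k)$, since $\nu$ is supported in an interval
$[-C\sqrt k,C\sqrt k]$. The claim follows. \QED

Now let $m$ and $\tau$ be as in statement 2, and set
$$
\lambda=f(m)-\frac{\tau\|d_mf\|}{2\sqrt k},\qquad E=E_\lambda,\qquad
\theta_j=\frac{2\sqrt k\,(\mu_j-\lambda)}{\|d_mf\|}.
$$
Let $\gamma:[0,\tau]\to M$ be the gradient line of $f$ ending at $m$, parametrized by
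$\theta=2\sqrt k\,(f-\lambda)/\|d_mf\|$. It starts at a point $m_0$ with $f(m_0)=\lambda$.
Its length is $O(L/\sqrt k)$, and therefore
$$
\dot\gamma=\big(1+O(L/\sqrt k)\big)\,\frac{\grad f}{2\sqrt k\,\|d_mf\|}.
$$
By (\ref{eqn:T}) and (\ref{eqn:cauchy}) with $\beta=L$, the components of $E$ satisfy
$$
\frac{D}{d\theta}\,e_{kj}=\frac{\theta_j-\theta}2\,e_{kj}+\mathcal{R}'_j,\qquad
|\mathcal{R}'(\theta)|\le\frac{CL^2}{\sqrt k}\,\{E\}_{\gamma(\theta),L}+O(k^{-\infty}),
$$
where $\mathcal{R}'=(\mathcal{R}'_j)$. We solve these equations in a parallel frame.
The propagator from $\theta$ to $\tau$ is
$e^{\theta_j(\tau-\theta)/2}\,e^{(\theta^2-\tau^2)/4}$, and $\theta_j\le0$. Hence
\begin{equation}
\label{eqn:tilt}
\left||E(m)|-e^{-\tau^2/4}\Big(\sum_{\theta_j\le0}e^{\theta_j\tau}|e_{kj}(m_0)|^2\Big)^{1/2}\right|
\le\int_0^\tau e^{(\theta^2-\tau^2)/4}\,|\mathcal{R}'(\theta)|\,d\theta.
\end{equation}

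We claim that for every integer $n\ge0$, and for every choice of $Z$ and $K$,
\begin{equation}
\label{eqn:boot}
|E(m)|\le C\,k^{\dd/2}\big(e^{-\tau^2/4}+k^{-n/3}\big).
\end{equation}
This is clear for $n=0$. Assume it for some $n$. We apply it with the same $\lambda$,
and with slightly larger $Z$ and $K$, at the points within $2/\Lambda$ of
$\gamma(\theta)$. At such a point the parameter $\tau$ equals $\theta+O(1/L)$; if it is
negative, the trivial bound suffices. We obtain
$\{E\}_{\gamma(\theta),L}\le Ck^{\dd/2}(e^{-\theta^2/4}+k^{-n/3})$. The right hand side
of (\ref{eqn:tilt}) is then at most
\begin{equation}
\label{eqn:error}
C\,L^3\,k^{(\dd-1)/2}\big(e^{-\tau^2/4}+k^{-n/3}\big).
\end{equation}
The sum in (\ref{eqn:tilt}) is $O(k^{\dd})$, so (\ref{eqn:boot}) holds for $n+1$.

Taking $n\ge K^2$ in (\ref{eqn:error}), we see that the right hand side of
(\ref{eqn:tilt}) is $O\big(L^3k^{(\dd-1)/2}e^{-\tau^2/4}\big)$. Since
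$\|d_mf\|/\|d_{m_0}f\|=1+O(L/\sqrt k)$, Lemma \ref{lem:clt} remains true with the masses
placed at the $\theta_j$. The function $e^{\theta\tau}\mathbf{1}_{\theta\le0}$ has total
variation at most $2$. Hence
$$
\sum_{\theta_j\le0}e^{\theta_j\tau}|e_{kj}(m_0)|^2
=\left(\frac k\pi\right)^{\dd}\Big(e^{\tau^2/2}\mathcal{N}(-\tau)+O(L^*k^{-1/2})\Big).
$$
As $e^{\tau^2/2}\mathcal{N}(-\tau)\ge c/L$, both errors are $O(L^*k^{-1/2})$ relative to
the main term. Squaring proves statement 2. \QED

\section{Proof of Theorem \ref{thm:upper}}

Statement 2 is Proposition \ref{prop:local} with $S_k=0$.

For statement 1, let $E=E_\lambda$, which we may assume nonzero, and let
$\Omega=\{f\le\lambda+k^{-\kappa}\}$. Let $\varphi$ be any $\sigma\Lambda$-Lipschitz
function, and let $m_*$ maximize $|E|e^\varphi$. By (\ref{eqn:elliptic}), part 2 of
Proposition \ref{prop:key}, and (\ref{eqn:max}),
$$
\big(f(m_*)-\lambda\big)\,|E(m_*)|\le k^{-\kappa}\,[E]_{m_*,\sigma L}=k^{-\kappa}\,|E(m_*)|.
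$$
Thus $m_*\in\Omega$. In particular $\Omega$ is not empty, and we may choose
$\varphi=\sigma\Lambda\,\dist(\cdot,\Omega)$. Then
$|E(m)|\,e^{\varphi(m)}\le|E(m_*)|\le Ck^{\dd/2}$ for every $m$. \QED

\section{Proof of Theorem \ref{thm:sharp}}

The main step is to show that a small oscillating perturbation forces eigensections to
spread along a prescribed geodesic.

\begin{prop}
\label{prop:lower}
Let $f\in\mathcal{C}^\infty(M)$ be real, let $p,q\in M$ be at distance $\ell>0$, and let
$W$ be a neighborhood of $q$. Let $s>0$ and $\sigma>\sqrt s$. There is a real
$\Xi\in\mathcal{C}^\infty(M)$ such that, with
$$
g_k=2\,k^{-s/2}\cos(\Lambda\,\Xi),
$$
the following holds for $k\gg0$. Every eigensection $u$ of $\Pi_k(f+g_k)\Pi_k$ with
$|u(p)|\ge k^{-\dd}\sup_M|u|$ satisfies
$$
\sup_W|u|\ge e^{-\sigma\ell\Lambda}\,|u(p)|.
$$
\end{prop}

\prf Let $\gamma:[0,\ell]\to M$ be a unit speed minimizing geodesic from $p$ to $q$, and
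prolong it slightly as an embedded arc. Since $J\dot\gamma$ is normal to $\gamma$, there
is a smooth $\Xi$ which vanishes on $\gamma$ and has gradient $-2\sqrt s\,J\dot\gamma$
there. Then $V=\frac12J\,\grad\Xi$ equals $\sqrt s\,\dot\gamma$ along $\gamma$. Choose
flow box coordinates
$$
(t,y)\in(-2\eta,\ell+2\eta)\times\{y\in\mathbb{R}^{2\dd-1}:|y|<2\eta\},
$$
in which $\gamma(t)=(t,0)$ and $V=\sqrt s\,\partial_t$. Fix $s'>s$ with
$(s+s')/2<\sigma\sqrt s$. Take $\eta$ so small that $\|V\|^2\le s'$ on the box, and that
$W$ contains the set $\{|t-\ell|\le\eta,\ |y|\le\eta\}$.

Choose $\Gamma$ with $(\Gamma-\sigma)\eta>\sigma\ell+1$. Define
$$
\varphi=\max\Big\{-1,\ \sigma t-\Gamma\big(|y|+\dist(t,[0,\ell])\big)\Big\}
$$
on the box, and $\varphi=-1$ elsewhere. The set $\{\varphi>-1\}$ is contained in
$\{-\eta<t<\ell+\eta,\ |y|<\eta\}$, so $\varphi$ is Lipschitz on $M$. Moreover
$\varphi(p)=0$ and $\varphi\le\sigma\ell$. Where $\varphi>-1$ and $t<\ell$, we have
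$\partial_t\varphi\ge\sigma$. Let $K\ge1$ bound both $\|V\|$ and the Lipschitz constant
of $\varphi$.

Let $m_*$ maximize $|u|e^{\Lambda\varphi}$. Comparing with $p$, we find
\begin{equation}
\label{eqn:compare}
|u(m_*)|\,e^{\Lambda\varphi(m_*)}\ge|u(p)|.
\end{equation}
It follows that $\Lambda\varphi(m_*)\ge-\dd\log k$, and so $\varphi(m_*)>-1$. If
$t(m_*)\ge\ell-\eta$, then $m_*\in W$, and (\ref{eqn:compare}) proves the Proposition.

Suppose instead that $t(m_*)<\ell-\eta$. For $j=1,2$ let $m_j$ be the image of $m_*$
under the flow of $V$ at time $jL/\sqrt k$. Then
$\Lambda\big(\varphi(m_j)-\varphi(m_*)\big)\ge j\sigma\sqrt s\,\log k$. By (\ref{eqn:max}),
$$
[u]_{m_*,KL}=|u(m_*)|,\qquad[u]_{m_j,KL}\le k^{-j\sigma\sqrt s}\,|u(m_*)|.
$$
We apply part 3 of Proposition \ref{prop:key} at $m_1$, first to $-\Xi$ and then to
$\Xi$. The corresponding points $m_1^+$ are $m_*$ and $m_2$. The first term dominates,
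and we obtain
$$
|\Pi_k(g_ku)(m_1)|\ge\tfrac12\,k^{-(s+s')/2}\,|u(m_*)|.
$$
On the other hand, the eigenvalue $\mu$ of $u$ is bounded. By part 1 of the same
Proposition and (\ref{eqn:cauchy}),
$$
|\Pi_k(g_ku)(m_1)|=|\mu\,u(m_1)-\Pi_k(fu)(m_1)|\le C\,[u]_{m_1,KL}
\le C\,k^{-\sigma\sqrt s}\,|u(m_*)|.
$$
Since $(s+s')/2<\sigma\sqrt s$, the two estimates are incompatible for $k\gg0$. \QED

Define $\mathfrak{S}_k^f(\lambda,m)$ like $\fT_k^f(\lambda,m)$, but summing over
$\mu_j<\lambda$. Then $\mathfrak{S}_k^f\le\fT_k^f$. For fixed $k$ and $\lambda$, the
function $\mathfrak{S}_k^f(\lambda,m)$ is lower semicontinuous in
$(f,m)\in\mathcal{C}^0(M)\times M$, because $\mathbf{1}_{(-\infty,\lambda)}$ is an
increasing limit of continuous functions.

\begin{cor}
\label{cor:lower}
In the situation of Proposition \ref{prop:lower}, suppose $f(p)<\lambda$. Then there is
$c>0$ such that $\sup_W\mathfrak{S}_k^{f+g_k}(\lambda,\cdot)\ge c\,e^{-2\sigma\ell\Lambda}$
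for $k\gg0$. Furthermore, $g_k\to0$ in $\mathcal{C}^r(M)$ for every $r<s$.
\end{cor}

\prf Let $\psi$ be the $L^2$-normalization of $\Pi_k(\cdot,x)$, where $\pi(x)=p$. By
(\ref{eqn:far}), $\|(f+g_k-f(p))\,\psi\|_{L^2}\to0$. Chebyshev's inequality for the
spectral measure of $\psi$ then gives
$\mathfrak{S}_k^{f+g_k}(\lambda,p)\ge\Pi_k(x,x)/2$. Since $\dim H(X)_k=O(k^{\dd})$, some
normalized eigensection $u$ with eigenvalue $<\lambda$ has $|u(p)|^2\ge c$. As
$|u|\le Ck^{\dd/2}$, Proposition \ref{prop:lower} applies to $u$. Finally,
$\|g_k\|_{\mathcal{C}^r}=O(k^{-s/2}\Lambda^r)$. \QED

We can now prove statement 1. Let $p$ range in a countable dense subset of $M$, $W$ in a
countable base of nonempty open sets, $\lambda$ in $\mathbb{Q}$, and $n$ in the positive
integers. Let $\mathcal{O}(p,W,\lambda,n)$ be the set of $f\in\mathcal{C}^r_\circ(M)$
such that either $f(p)>\lambda$, or
\begin{equation}
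\label{eqn:good}
\log\mathfrak{S}_k^f(\lambda,m)>-2\sqrt{k\log k}\,\Big(\sqrt r\,\dist(p,m)+\frac1n\Big)
\end{equation}
for some $k\ge n$ and some $m\in W$. This set is open, by semicontinuity.

It is also dense. To see this, it is enough to approximate a smooth $f$ with
$f(p)<\lambda$. Pick $q\in W\setminus\{p\}$, and $r<s<\sigma^2$ with $\sigma$ close to
$\sqrt r$. Then $\sigma\,\dist(p,q)<\sqrt r\,\dist(p,m)+1/(2n)$ for all $m$ in some
neighborhood $W'\subseteq W$ of $q$. By Corollary \ref{cor:lower} applied to $W'$, the
functions $f+g_k$ belong to $\mathcal{O}(p,W,\lambda,n)$ for $k\gg0$, and they converge
to $f$.

Let $f$ lie in the intersection of all these sets, which is residual. For each triple
$(p,\lambda,n)$ with $f(p)<\lambda$, the points $m$ at which (\ref{eqn:good}) holds for
some $k\ge n$ form an open dense subset of $M$. Let $M_f$ be the intersection of these
subsets. Since $\fT_k^f$ is nondecreasing in $\lambda$, for $m\in M_f$ and every real
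$\lambda>\min f$ we get
$$
\limsup_{k\to+\infty}\frac{\log\fT_k^f(\lambda,m)}{\sqrt{k\log k}}
\ge-2\sqrt r\;\dist\big(m,\{f<\lambda\}\big).
$$
If $\lambda$ is not a local minimum value, the closure of $\{f<\lambda\}$ is
$\{f\le\lambda\}$. The opposite inequality follows from Theorem \ref{thm:upper} on
letting $\sigma\to\sqrt r$, because $\dist(m,\{f\le\lambda+k^{-\kappa}\})$ tends to
$\dist(m,\{f\le\lambda\})$ by compactness.

For statement 2, we repeat the argument in the Fr\'echet space
$\mathcal{C}^\infty(M,\mathbb{R})$, with the right hand side of (\ref{eqn:good}) replaced
by $-a_k\sqrt{k\log k}/n$. Only density needs comment. Every neighborhood of $f$ contains
the smooth functions of some $\mathcal{C}^r$-ball about $f$. Apply Corollary
\ref{cor:lower} with any $s>r$ and $\sigma>\sqrt s$, and note that $a_k/n>2\sigma\ell+1$
for $k\gg0$. Thus the upper limit is nonnegative. It is zero because
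$\fT_k^f\le Ck^{\dd}$. \QED

\section{Proof of Corollary \ref{cor:band}}

Take $c_1=c_0$, and let $m'=\pi(x')$. By (\ref{eqn:ball}) with $\delta=e_k$, we have
$|f(m')-f(m)|\le e_k/2$ and $\rho(m',e_k/2)\ge c\,\rho(m,e_k)$. If
$\lambda\le f(m)-e_k$, statement 1 of Theorem \ref{thm:band} at $m'$ therefore gives
$\fT_k(\lambda,m')=O(k^{-\infty})$. By the Cauchy--Schwarz inequality,
$$
|\mathcal{T}_k(\lambda k,x',x'')|^2\le\fT_k(\lambda,m')\,\Pi_k(x'',x'')=O(k^{-\infty}).
$$
The case $\lambda\ge f(m)+e_k$ follows by applying the same argument to $-T$.

Finally, suppose $d_mf\ne0$, and that $e_k\sqrt{k/\log k}$ is bounded along a subsequence.
By statement 2 of Theorem \ref{thm:band}, along that subsequence
$\fT_k\big(f(m)-e_k,m\big)$ is bounded below by a fixed power of $k$. So the conclusion
fails. \QED

\end{document}
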